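# Generalized symmetries and local conservation laws of ideal magnetohydrodynamics and of the planar Euler equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** The equations of ideal incompressible magnetohydrodynamics and the two-dimensional Euler equations are studied with an arbitrary field of inertial forces and with no bound on the differential order. Every generalized symmetry is shown to be a point symmetry. For three-dimensional magnetohydrodynamics, the local conservation laws are exhausted by those of energy, momenta, volume, cross helicity and magnetic helicity, even if the electromagnetic potentials are allowed. For the planar Euler equations, they are exhausted by those of energy, momenta, volume and enstrophies. This proves the two-dimensional case of a conjecture made by Olver in 1982. The main tool is gauging by generalized equivalence transformations of an auxiliary class in which the velocity is an arbitrary element.

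## 1. Introduction

We consider the class of systems of ideal incompressible magnetohydrodynamics (MHD)

$$u_t+(u\cdot\nabla)u-(B\cdot\nabla)B+\nabla p+\alpha_t+\iota_ud\alpha=0,\qquad B_t+[u,B]=0,\qquad \operatorname{div}u=\operatorname{div}B=0\tag{1}$$

in space dimension $n\ge2$, together with the class of planar Euler equations

$$u_t+(u\cdot\nabla)u+\nabla p+\alpha_t+\iota_ud\alpha=0,\qquad \operatorname{div}u=0,\qquad n=2.\tag{2}$$

Here $u$ is the velocity, $B$ is the magnetic field and $p$ is the total pressure. The arbitrary element $\alpha=\alpha(t,x)$ is a smooth spatial one-form. The value $\alpha=0$ gives the classical equations. Other values describe rotating frames and flows on the beta-plane.

Olver [14] derived the known conservation laws of the Euler equations in dimensions two and three from their Hamiltonian structure, and conjectured that there are no others. Low-order results were obtained in [6, 15], and the analogous problem for the Navier–Stokes equations was solved in [8]. In 2020 the conjecture, together with the absence of higher symmetries, was still listed as open [4, Remark 16]. The three-dimensional Euler case has recently been settled by Shevyakov [16]. That paper is the closest to this one. We do not use its results, and we claim no priority for steps that may have counterparts there. To our knowledge, the planar case has remained open. It has an additional difficulty, since the two-dimensional Laplacian factorizes.

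For MHD, magnetic helicity and cross helicity go back to Woltjer [19], and many further conservation laws involve nonlocal variables [18]. Khesin, Peralta-Salas and Yang [9] proved that the two helicities generate all sufficiently regular Casimir functionals. That result does not cover conservation laws which are not Casimirs. We know of no classification of symmetries or conservation laws of arbitrary order for (1).

One step of our proof resembles the approach of Vaneeva, Johnpillai, Popovych and Sophocleous [17]. They classified a class of diffusion–reaction equations by enlarging its equivalence group, in particular with transformations that depend on the arbitrary elements [11], and by using these transformations for gauging as early as possible. Gauging is possible here because a fluid system contains hidden arbitrary elements. Locally, the harmonic part of the velocity is an arbitrary function of time. We regard a symmetry as an admissible transformation of the resulting class, gauge it by equivalence transformations, and show that nothing remains.

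Two other known ideas are used. One is the generation of motions by brackets of controls, familiar from control theory for fluids [1]. The other is the test by resonant wave triads of Zakharov and Schulman [20].

Equivalence transformations are treated in Section 2, and the calculus of differential functions in Section 3. Generalized symmetries are classified in Section 4, Lagrangian invariants in Section 5 and conservation laws in Section 6.

## 2. Equivalence transformations and choice of the auxiliary class

All functions are smooth. All statements are local: they hold in a small convex coordinate neighbourhood of an arbitrary jet of a solution. We treat (1) and (2) together, omitting all magnetic terms in the case of (2).

The operators $d$, $\nabla$, $\Delta$ and the Lie derivative $L_w$ are spatial and use total derivatives. The symbol $\flat$ lowers an index with the Euclidean metric $g$. Put

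$$\Omega=d\alpha,\quad \omega=du^\flat+\Omega,\quad J=dB^\flat,\quad \Phi=\iota_BJ,\quad P=p+\tfrac12|u|^2-\tfrac12|B|^2,\quad \mathcal D=D_t+L_u .$$

The linearization of the Lorentz force $\Phi$ is $\Phi_*(b)=\iota_bJ+\iota_Bdb^\flat$. For (2) we write $\omega=f\,dx^1\wedge dx^2$ and $\nabla^\perp f=(D_2f,-D_1f)$. The momentum equation takes the form

$$u^\flat_t+\alpha_t+\iota_u\omega-\Phi+dP=0,\tag{3}$$

and on solutions we have

$$\mathcal D\omega=d\Phi,\qquad \mathcal DB=0.\tag{4}$$

**Note 1.** If $\alpha=\varrho(t)x$ with a skew matrix $\varrho$, then $\alpha$ can be gauged to zero by $\tilde x=Ox$, $\tilde u=O(u+\varrho x)$, $\tilde B=OB$, $\tilde p=p+\frac12|\varrho x|^2$, where $O$ is orthogonal and $O_t=O\varrho$. This transformation is nonlocal in the arbitrary element. A general $\alpha$ cannot be removed by a change of frame, so we keep it.

We view (4) as a class of systems for $(\omega,B)$ with the arbitrary element $u$. For every vector field $\lambda$,

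$$[\mathcal D,L_\lambda]=L_{\mathcal D\lambda}.\tag{5}$$

Hence $(\delta u,\delta\omega,\delta B)=(\mathcal D\lambda,-L_\lambda\omega,-L_\lambda B)$ is an infinitesimal equivalence transformation of the transport part of (4). It is a usual one if $\lambda=\lambda(t,x)$, and a generalized one if $\lambda$ depends on $u$.

A *state tensor* is a tensor-valued function $T$ of $t$, $x$ and finitely many spatial derivatives of $\omega$ and $B$. Denote its linearizations in $\omega$ and $B$ by $T_\omega$ and $T_B$. For a divergence-free field $w$ put

$$\mathcal L_wT=L_wT-T_\omega(L_w\omega)-T_B(L_wB).$$

This is the Lie derivative along the prolongation of $w$ to jets of $(\omega,B)$. Therefore $[\mathcal L_w,\mathcal L_{w'}]=\mathcal L_{[w,w']}$, and $\mathcal L_w(L_z\omega)=L_{[w,z]}\omega$ for $z=z(t,x)$. By (4),

$$\mathcal DT=\partial_tT+\mathcal L_uT+T_\omega(d\Phi).\tag{6}$$

We call $T$ *invariant* if $\mathcal L_wT=0$ for all divergence-free $w$.

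Let $\mathfrak s=\bigoplus_{j\ge0}\mathfrak s_j$ be the Lie algebra of polynomial divergence-free fields, graded by the degree of the coefficients. It is classical that each $\mathfrak s_j$ is an irreducible module over $\mathfrak s_1=\mathfrak{sl}_n$.

**Lemma 1.** *Gradients of harmonic polynomials generate $\mathfrak s$. Consequently, $T$ is invariant if $\mathcal L_{\nabla\phi}T=0$ for all harmonic $\phi$.*

*Proof.* Traceless symmetric matrices generate $\mathfrak{sl}_n$, and each $\mathfrak s_j$ contains a nonzero harmonic gradient. The second claim follows because $\mathcal L_wT$ depends only on a finite jet of $w$. ∎

Call $Z(t,x)$ *homothetic* if $L_Zg=2\beta(t)g$, that is, if $Z-\beta x$ is a Killing field for each $t$. The next statement is the normalization property that we need. The cocycle argument in its proof is the classical one for derivations of $\mathfrak s$, cf. [12].

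**Theorem 1.** *Let $W$ be a state two-form. Suppose that for every harmonic polynomial $\phi$ there is a gradient field $N\phi$, depending only on $(t,x)$, such that $\mathcal L_{\nabla\phi}W=-L_{N\phi}\,\omega$. Then $N\phi=[\nabla\phi,Z]$ for a homothetic field $Z$ independent of $\phi$.*

*Proof.* If $z=z(t,x)$ and $L_z\omega\equiv0$, then splitting with respect to first derivatives of $\omega$ gives $z=0$. Consider the fields $w\in\mathfrak s$ for which $\mathcal L_wW=-L_{z(w)}\omega$ with some $z(w)$ depending only on $(t,x)$. Such a $z(w)$ is unique. These fields form a subalgebra, and

$$z([w,w'])=[w,z(w')]-[w',z(w)].$$

By Lemma 1, $z$ is defined on all of $\mathfrak s$.

For the constant fields $e_i$ we get $\partial_iz(e_j)=\partial_jz(e_i)$, so $z(e_i)=\partial_iZ$ for some $Z$. The cocycle $z_0(w)=z(w)-[w,Z]$ vanishes on $\mathfrak s_0$ and satisfies $\partial_iz_0(w)=z_0(\partial_iw)$. Its values on $\mathfrak s_1$ are therefore constant in $x$. By Whitehead's lemma, adding a vector depending only on $t$ to $Z$ makes them zero.

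Suppose that $z_0$ vanishes in all degrees below $j$, where $j\ge2$. Then $z_0\colon\mathfrak s_j\to\mathfrak s_0$ is a map of $\mathfrak{sl}_n$-modules. It is zero, since $\mathfrak s_j$ is irreducible and $\dim\mathfrak s_j>n$. Thus $z(w)=[w,Z]$ for all $w$.

Finally, $[\nabla\phi,Z]^\flat=(L_Zg)(\nabla\phi)-d(Z\cdot\nabla\phi)$ is closed. At a point, the gradient and the traceless Hessian of $\phi$ are arbitrary. So $L_Zg$ commutes with all traceless symmetric matrices, whence $L_Zg=2\beta g$. Then $d\beta\wedge d\phi=0$, whence $\beta=\beta(t)$. ∎

We shall often vary a function along a complex plane wave. The result is $e^{\eta\cdot x}$ times a polynomial in $\eta$, and the words *degree* and *top part* refer to this polynomial. The waves $ae^{\eta\cdot x}$ with $a\cdot\eta=0$ span all finite jets of divergence-free fields. Identities proved for $B\ne0$ or $\nabla f\ne0$ extend by continuity.

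**Lemma 2.** *Let $Y$ be an invariant state vector field.*

*(a) If $Y$ does not depend on $\omega$, then $Y=C(t)B$.*

*(b) For system (2), $Y=\Psi(t,f)\nabla^\perp f$.*

*Proof.* Take $w=ae^{\eta\cdot x}$ with $a\cdot\eta=0$. Then $L_wY$ has degree at most one.

In case (a), the top part of $L_wB$ is $-(B\cdot\eta)a$. If $Y$ had order $r\ge1$ in $B$, then $Y_B(L_wB)$ would have degree $r+1\geq 2$ where $B\ne0$. Hence $Y=Y(t,x,B)$.

In case (b), $L_wf=(a\cdot\nabla f)e^{\eta\cdot x}$, and the same comparison gives $Y=Y(t,x,f,\nabla f)$.

Constant fields $w$ remove the dependence on $x$. Linear fields show that $Y$ is $\mathfrak{sl}_n$-equivariant in $B$, respectively in $\nabla^\perp f$. The stabilizer of a nonzero vector fixes only its multiples, and the action on nonzero vectors is transitive. ∎

**Lemma 3.** *Let $y$ be a state vector field and $T$ an invariant state two-form. If $\operatorname{div}y$ and $T-dy^\flat$ depend only on $(t,x)$, then so does $y$.*

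*Proof.* Vary $\omega$ by $d(\vartheta e^{\eta\cdot x})$, or $B$ by the divergence of $\Pi e^{\eta\cdot x}$. Here $\vartheta$ is a constant covector and $\Pi$ is a constant bivector. Let the variation of $y$ have degree at most $r$, and let $V(\eta)$ be its component of degree $r$. Then $\eta\cdot V=0$, and the component of degree $r+1$ in the variation of $T$ is $\eta\wedge V$. Its contraction with $\eta$ is divisible by $\eta\cdot\eta$.

This holds at all nearby jets. Moreover, $T$ is equivariant under volume-preserving linear maps that fix the base point and are close to the identity. Hence, at a fixed jet,

$$\iota_{H\eta}(\eta\wedge V)=(\eta\cdot H\eta)V-(H\eta\cdot V)\eta$$

is divisible by $\eta\cdot H\eta$ for all real symmetric $H$ close to the identity with $\det H=1$. By homogeneity, the condition on $\det H$ can be dropped. So $H\eta\cdot V$ is divisible by $\eta\cdot H\eta$.

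The remainder of the division with respect to $\eta_1$ is rational in $H$. Divisibility therefore holds for all complex symmetric $H$ with $H_{11}\ne0$. Thus, for generic $\eta$, the functional $H\mapsto H\eta\cdot V$ vanishes on the kernel of $H\mapsto H\eta\cdot\eta$. This means that $V$ is parallel to $\eta$, and $\eta\cdot V=0$ gives $V=0$. Descending in $r$ completes the proof. ∎

## 3. Basic definitions and statements on differential functions

Write $u_k$, $B_k$, $p_k$ for the $k$-th time derivatives. The divergence of the momentum equation is

$$\Delta p=R:=-\operatorname{tr}(\nabla u)^2+\operatorname{tr}(\nabla B)^2-\operatorname{div}(\alpha_t+\iota_u\Omega).$$

A formal solution at $(t,x)$ is specified by the spatial Taylor series of divergence-free fields $u$, $B$ and of functions $p_0,p_1,\dots$ satisfying $\Delta p_k=D_t^kR$. The system determines $u_k$ and $B_k$ recursively. Given the preceding data, each $p_k$ is free up to a harmonic series. A *differential function* is a smooth function of $t$, $x$ and finitely many of these data.

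For $k\ge0$, a differential function has *level $k$* if it depends at most on $t$, $x$ and spatial derivatives of $u,B,p_0,\dots,p_{k-1}$. State tensors have *level $-1$*. Thus $u_k$ has level $k$, and $B_k$ has level $k-1$.

Let $\phi(x)$ be harmonic and let $h$ have level $k\ge0$. Define $\partial_k^\phi h$ as the derivative of $h$ under the shift

$$p_{k-1}\mapsto p_{k-1}-\varepsilon\phi\quad(k\ge1),\qquad u\mapsto u+\varepsilon\nabla\phi\quad(k=0).$$

In both cases $\partial_k^\phi u_k=\nabla\phi$. We can write $\partial_k^\phi h=G\phi$, where $G$ is an *operator*, that is, a linear spatial differential operator whose coefficients are differential functions.

An operator kills all harmonic functions if and only if it is a left multiple of $\Delta$. So we may take $G$ *reduced*, meaning of order at most one in $D_n$. A nonzero reduced operator has a principal symbol that does not vanish identically on the cone $\mathcal C=\{\xi\in\mathbb C^n:\xi\cdot\xi=0\}$. Put

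$$Q(v)=-2\operatorname{tr}(\nabla u\,\nabla v)-\operatorname{div}\iota_v\Omega,\qquad Q\phi=Q(\nabla\phi).$$

**Lemma 4.** *Let $k\ge0$.*

*(a) The derivation $\partial_k^\phi$ commutes with spatial total derivatives. A function of level $k$ has level $k-1$ if and only if $\partial_k^\phi$ kills it for all $\phi$.*

*(b) If $T$ has level $k$, then $\partial_{k+1}^\phi\mathcal DT=\partial_k^\phi T$. If $T$ has level $-1$, then $\partial_0^\phi\mathcal DT=\mathcal L_{\nabla\phi}T$. If $\mathcal DT$ has level $k$, then $T$ has level $k-1$.*

*(c) If $\nabla h$ has level $k$, then so does $h$.*

*(d) Let $\delta_k$ act as $\partial_k^\phi$ on the data of level $k$, and let $\delta_kp_k=\pi$, where $\pi$ is any formal solution of $\Delta\pi=Q\phi$. Then $\delta_k$ is a variation of formal solutions. If $h$ has level $k+1$ and $\partial_{k+1}^\phi h=-G\phi$, then $\delta_kh=G\pi+G_1\phi$ for some operator $G_1$.*

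*Proof.* Part (a) follows from the description of formal solutions. For $k=0$, note that two divergence-free fields with the same curl differ by a harmonic gradient.

The formulas in (b) follow from the chain rule and (6). The last claim of (b) follows by descending in the level of $T$.

For (c), if $\nabla G\phi=0$ for all $\phi$, then the principal symbol of $G$ vanishes on $\mathcal C$. Now descend in the level of $h$.

For (d), we have $\partial_k^\phi D_t^kR=Q\phi$, so $\delta_k$ preserves the equation for $p_k$. Apply the chain rule, and include the terms containing $\Delta\pi$ in $G_1\phi$. ∎

We also need plane-wave variations of functions that depend on the pressure. Let $\eta\cdot\eta\ne0$ and $a\cdot\eta=0$. Consider formal series of components that are homogeneous in $\eta$, with degrees bounded above. Each component is a polynomial in $(\eta,a)$, linear in $a$, divided by a power of $\eta\cdot\eta$. The coefficients are differential functions.

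Define a derivation $h\mapsto\hat h$ into such series by

$$\hat t=\hat x=0,\qquad\hat u=a,\qquad\hat B=0,\qquad\widehat{D_ih}=(D_i+\eta_i)\hat h,\qquad(\eta\cdot\eta+2\eta\cdot D+\Delta)\hat p_k=\widehat{D_t^kR}.$$

The last equation has a unique solution, found degree by degree. All relations among the data are preserved, so the derivation is well defined.

For an operator $G$, put $G(\xi)=e^{-\xi\cdot x}Ge^{\xi\cdot x}$ with $\xi\in\mathcal C$, and let $\hat G=\widehat{G(\xi)}$. We grade $\hat G$ by the joint degree in $(\xi,\eta)$. Let $\dot Q$ be obtained from $Q$ by applying $D_t$ to its coefficients. Since $\hat p_0$ has degree at most $-1$, we have $\hat u_1=-(u\cdot\eta)a+{}$(terms of degree $\le0$). Therefore

$$\hat Q=-2(\xi\cdot\eta)(\xi\cdot a),\qquad\hat{\dot Q}=-(u\cdot\eta)\hat Q+(\text{terms of degree}\le3).\tag{7}$$

The *resonant points* are

$$(\xi,\eta,a)=(\xi,\ \zeta-\xi,\ \zeta+\xi),\qquad\xi,\zeta\in\mathcal C,\quad\xi\cdot\zeta\ne0.$$

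They satisfy $\eta\cdot\eta\ne0$ and $a\cdot\eta=0$. At these points $\hat Q=-2(\xi\cdot\zeta)^2\ne0$.

**Lemma 5.** *Suppose that $\Delta(G\phi)=H\phi$ for all harmonic $\phi$. If $\hat H$ has degree at most $r$, then its component of degree $r$ vanishes at all resonant points.*

*Proof.* With $\zeta=\xi+\eta$ we have $\hat H=(\zeta\cdot\zeta+2\zeta\cdot D+\Delta)\hat G$. The set $\zeta\cdot\zeta=0$ is nowhere dense in the domain of $(\xi,\eta,a)$. So, unless both series vanish, the top component of $\hat H$ equals $\zeta\cdot\zeta$ times that of $\hat G$. ∎

**Lemma 6.** *(a) If $0\ne\xi_0\in\mathcal C$ and $(\xi_0\cdot D)h$ depends only on $(t,x)$, then so does $h$.*

*(b) If $M$ is reduced and $\Delta(M\phi)=0$ for all harmonic $\phi$, then the coefficients of $M$ depend only on $(t,x)$. In this case $\Delta M=M^\circ\Delta$, where $M^\circ$ has the same principal symbol as $M$.*

*Proof.* (a) Let $h$ have level $k\ge1$, and let $\partial_k^\phi h=G\phi$. Then $(\xi_0\cdot D)G\phi=0$. If $n\ge3$, the linear form $\xi_0\cdot\xi$ is nonzero on a dense subset of $\mathcal C$. Hence $G=0$.

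Let $n=2$ and $z=x^1+ix^2$. After conjugation if necessary, $\xi_0\cdot D$ is a multiple of $D_{\bar z}$. Write $G$ as a combination of powers of $D_z$ and powers of $D_{\bar z}$. Testing on antiholomorphic and then on holomorphic $\phi$ gives $G=G_0D_z$, where $G_0=\sum_jg_jD_z^j$ and $D_{\bar z}g_j=0$. Comparing top components in $\widehat{D_{\bar z}g_j}=0$ shows that $\hat g_j=0$.

By Lemma 4(d), $\delta_{k-1}h=-G\pi+G_1\phi$. Applying $D_{\bar z}$ gives $G_0Q\phi=4D_{\bar z}G_1\phi$, and hence

$$\Delta(G_1\phi)=D_zG_0Q\phi.$$

Let $\sigma$ be the principal symbol of $G$. Lemma 5 gives $\sigma(\zeta)\hat Q=0$ at all resonant points. So again $G=0$.

Thus $h$ has level $0$ in every dimension. Vary $u$ or $B$ along a divergence-free plane wave. The top part of the variation of $h$ is annihilated by multiplication by $\xi_0\cdot\eta$, so the variation vanishes.

(b) The homogeneous components of $M(\xi)$ satisfy $2(\xi\cdot D)M_j(\xi)=-\Delta M_{j+1}(\xi)$ on $\mathcal C$. Apply (a), descending in $j$. Since $\Delta M$ kills harmonic functions, it is a left multiple of $\Delta$. ∎

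## 4. Generalized symmetries

A generalized symmetry in evolutionary form is a tuple $(v,b,q)$ of differential functions satisfying the linearized system

$$\mathcal Dv^\flat+\iota_v\omega-\Phi_*(b)+d(q-B\cdot b)=0,\qquad\mathcal Db+L_vB=0,\qquad\operatorname{div}v=\operatorname{div}b=0.\tag{8}$$

A consequence of (8) is

$$\Delta q=Q(v)+2\operatorname{tr}(\nabla B\,\nabla b).\tag{9}$$

**Theorem 2.** *Every generalized symmetry of a system (1) or (2) is the evolutionary form of a point symmetry*

$$-c\,\partial_t+Z\cdot\partial_x+\big(c_tu+Z_t+(u\cdot\nabla)Z\big)\cdot\partial_u+\big(c_tB+(B\cdot\nabla)Z\big)\cdot\partial_B+\big(2(c_t+\beta)p-Z\cdot\alpha_t-\theta_t\big)\partial_p.$$

*Here $c=c(t)$ is affine, $Z$ is homothetic with constant $\beta$, and $\theta=\theta(t,x)$. They satisfy the classifying condition*

$$Z_t^\flat+\iota_Z\Omega-c\,\alpha_t-(c_t+2\beta)\alpha=d\theta.\tag{10}$$

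*Conversely, all these vector fields are symmetries.*

*Proof.* **1. The leading operator.** Let $v$ have level $k\ge1$. By (8) and Lemma 4, $b$ has level $k-1$ and $q$ has level $k+1$. Write $\partial_{k+1}^\phi q=-M\phi$ with $M$ reduced. Applying $\partial_{k+1}^\phi$ to the first equation in (8) gives

$$\partial_k^\phi v=\nabla M\phi.$$

Since $\operatorname{div}v=0$, Lemma 6(b) applies to $M$.

Now apply $\delta_k$ to (9). We have $\delta_ku=\delta_kB=\delta_kb=0$ and $\delta_kq=M\pi+G_1\phi$. Therefore

$$\Delta(G_1\phi)=(QM-M^\circ Q)\phi.$$

Let $M$ have order $r$ and principal symbol $m$. Lemma 5, applied in degree $r+3$, gives $m(\xi)=m(\zeta)$ whenever $\xi,\zeta\in\mathcal C$ and $\xi\cdot\zeta\ne0$. If $r\ge1$, replacing $\xi$ by $2\xi$ shows that $m=0$ on $\mathcal C$. Hence $M$ is multiplication by a function $c$. The condition $\Delta(c\phi)=0$ for $\phi=1,x^1,\dots,x^n$ gives $c=c(t)$.

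**2. Bounding the level.** Suppose that $k\ge2$, and put

$$(\check v,\check b,\check q)=(v,b,q)-c\,(u_k,B_k,p_k).$$

Then $\check v$ has level $k-1$ and $\check q$ has level $k$. The tuple $(u_k,B_k,p_k)$ satisfies (8) up to terms of level $k-1$. Hence $\mathcal D\check b$ has level $k-1$, so $\check b$ has level $k-2$. Similarly, $\mathcal D\check v^\flat+c_tu_k^\flat+d\check q$ has level $k-1$.

Writing $\partial_k^\phi\check q=-M_1\phi$ with $M_1$ reduced, we obtain $\partial_{k-1}^\phi\check v=\nabla(M_1-c_t)\phi$. Lemma 6(b) applies to $M_1$. Equation (9) becomes

$$\Delta\check q=Q(\check v)+2\operatorname{tr}(\nabla B\,\nabla\check b)-cS,\qquad S=D_t^kR-Q(u_k)-2\operatorname{tr}(\nabla B\,\nabla B_k).$$

By the Leibniz rule, $S$ has level $k-1$ and $\partial_{k-1}^\phi S=k\dot Q\phi$. This includes the case $k=2$. Applying $\delta_{k-1}$, we find an operator $G_2$ with

$$\Delta(G_2\phi)=\big(QM_1-M_1^\circ Q-c_tQ-kc\,\dot Q\big)\phi.$$

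By (7), the last two terms contribute only in degrees at most four. The argument of step 1 therefore shows that $M_1$ has order at most one. Let $m_1$ be the linear part of its symbol. Lemma 5, applied in degree four, gives

$$m_1(\xi)-m_1(\zeta)+kc\,u\cdot(\zeta-\xi)=0.$$

Since $m_1$ does not depend on $u$, we conclude that $c=0$. So $v$ has level $k-1$.

By descent, $v$ has level $1$, and $\partial_1^\phi v=c(t)\nabla\phi$. The function $c$ may be zero.

**3. Gauging.** For a homothetic field $Z$ put

$$\lambda=cu+Z,\qquad\kappa=c_t+2\beta,\qquad\gamma=Z_t^\flat+\iota_Z\Omega-c\,\alpha_t-\kappa\alpha.$$

For any vector field $y$ we have $L_Z(y^\flat)=(L_Zy)^\flat+2\beta y^\flat$. Together with (3), this gives

$$(\mathcal D\lambda)^\flat+\iota_\lambda\omega=c\Phi+\kappa(u^\flat+\alpha)+\gamma-d(cP+Z\cdot u),\qquad L_Z\Phi=\Phi_*(L_ZB)+2\beta\Phi.\tag{11}$$

We subtract from the symmetry the generalized equivalence transformation generated by $\lambda$, with a correction for the Lorentz force:

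$$\tilde v=v-\mathcal D\lambda,\qquad\tilde b=b+L_\lambda B,\qquad W=dv^\flat+L_\lambda\omega-c\,d\Phi.$$

We use (4), (5), (8), (11), the identity $\mathcal D\Phi=\Phi_*(B_t)+L_u\Phi$ and the relation $b-cB_t=\tilde b-L_ZB$. They give

$$\mathcal D\tilde b+L_{\tilde v}B=0,\qquad\mathcal DW+L_{\tilde v}\omega=d\Phi_*(\tilde b)+(2\beta-c_t)\,d\Phi,\tag{12}$$

$$W=d\tilde v^\flat+\kappa\omega+d\gamma,\qquad\operatorname{div}\tilde v=-n\beta_t,\qquad\operatorname{div}\tilde b=0.\tag{13}$$

First take $Z=0$. Then $\tilde v$ has level $0$. By (12) and Lemma 4(b), $\tilde b$ and then $W$ are state tensors.

By (13), the field $N\phi=\partial_0^\phi\tilde v$ is curl-free and divergence-free. Its components are therefore harmonic, and by Lemma 6(b) it depends only on $(t,x)$ and $\phi$. Applying $\partial_0^\phi$ to (12) gives $\mathcal L_{\nabla\phi}W=-L_{N\phi}\omega$. Theorem 1 now provides a homothetic field $Z$ with

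$$N\phi=[\nabla\phi,Z]=\partial_0^\phi\mathcal DZ.$$

From now on we use this $Z$ in $\lambda$. Then $\tilde v$, $\tilde b$ and $W$ are all state tensors. Applying $\partial_0^\phi$ to (12) and using Lemma 1, we see that $\tilde b$ and $W$ are invariant.

**4. The remainder.** Apply Lemma 3 to $y=\tilde v$ and $T=W-\kappa\omega$. It shows that $\tilde v$ and $T$ depend only on $(t,x)$. Since $T$ is invariant, $L_uT=0$. Put $b^\circ=\tilde b-c_tB$. As $\Phi_*(B)=2\Phi$, the second equation in (12) becomes

$$d\Phi_*(b^\circ)=\kappa_t\omega+L_{\tilde v}\omega+T_t.\tag{14}$$

In the case of (1), vary $\omega$ by $d(\vartheta e^{\eta\cdot x})$. If the variation of $b^\circ$ is nonzero, it has degree $r\ge1$. Let $V$ be its top part. The variation of the right side of (14) has degree at most two. The component of degree $r+2$ on the left is $(B\cdot\eta)\,\eta\wedge V$, so it vanishes. Also $\eta\cdot V=0$ by (13). Hence $V=0$, and $b^\circ$ does not depend on $\omega$.

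By Lemma 2(a), $b^\circ=C(t)B$. The left side of (14) is then $2C\,d\Phi$, while the right side does not depend on $B$. So $C=0$.

For both systems, the right side of (14) therefore vanishes. Splitting with respect to $\omega$ and its first derivatives gives $\tilde v=0$ and $\kappa_t=0$. By (13), $\beta_t=0$, and hence $c_{tt}=0$. We have proved that

$$v=\mathcal D(cu+Z),\qquad b=c_tB-L_{cu+Z}B.\tag{15}$$

**5. The classifying condition.** Apply $\mathcal D$ to the first identity in (11). Modulo differentials of differential functions, the result is

$$\mathcal Dv^\flat+\iota_v\omega-\Phi_*(b)\equiv\gamma_t+\iota_ud\gamma.$$

So (15) extends to a solution of (8) if and only if $\gamma_t+\iota_ud\gamma=dh$ for some differential function $h$.

Such an $h$ has level $0$ by Lemma 4(c). Vary $u$ along a plane wave. The variation of the left side has degree zero, and that of the right side vanishes or has positive degree. Hence $d\gamma=0$, which is (10). Conversely, if $\gamma=d\theta$, we can take $h=\theta_t$.

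Substitution into (8) gives

$$q=cp_t-Z\cdot\nabla p+2(c_t+\beta)p-Z\cdot\alpha_t-\theta_t.$$

By Lemma 6(a), $q$ is unique up to a function of $t$, which can be absorbed into $\theta$. ∎

## 5. Lagrangian invariants

A tensor $Y$ whose components are differential functions is a *Lagrangian invariant* if $\mathcal DY=0$. See [2] for the known hierarchies of such invariants in non-magnetic flows.

**Theorem 3.** *The vector Lagrangian invariants of (1) are the constant multiples of $B$. Those of (2) are the fields $\Psi(f)\nabla^\perp f$.*

*Proof.* By Lemmas 4(b) and 1, $Y$ is an invariant state vector field. Equation (6) reduces to

$$\partial_tY+Y_\omega(d\Phi)=0.$$

For (2), the claim now follows from Lemma 2(b).

For (1), apply $\mathcal L_w$ to this equation. The commutator of $\mathcal L_w$ with the variation $\delta\omega=d\Phi$ is the variation $\delta\omega=\mathcal L_wd\Phi$. Since $Y$ and $\partial_tY$ are invariant, we obtain

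$$Y_\omega(\mathcal L_wd\Phi)=0,\qquad\text{where}\quad\mathcal L_wd\Phi=d\,\iota_B\,d\big((L_wg)(B)\big).$$

Take $w=ae^{\eta\cdot x}$ with $a\cdot\eta=0$. The top part of $\iota_Bd\big((L_wg)(B)\big)$ equals $(B\cdot\eta)^2a$ modulo $\eta$. The principal symbol of the operator $\vartheta\mapsto Y_\omega(d\vartheta)$ kills $\eta$, and by the last equation it also kills every $a$ orthogonal to $\eta$. So this operator is zero.

Thus $Y$ depends on neither $\omega$ nor $t$, and Lemma 2(a) applies. ∎

**Corollary 1.** *The scalar Lagrangian invariants of (1) are constants. Those of (2) are functions of $f$.*

*Proof.* Multiply the invariant by $B$, respectively by $\nabla^\perp f$, and apply Theorem 3. ∎

## 6. Conservation laws

A *conserved vector* is a pair $(T,X)$ of differential functions with $D_tT+\operatorname{div}X=0$ on solutions. It is *trivial* if on solutions it coincides with a null divergence. Conservation laws are conserved vectors modulo trivial ones.

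For (1) we take $n=3$. To include magnetic helicity, we use the potential system

$$\text{equation (3)},\qquad\operatorname{div}u=0,\qquad A_t-u\times B+\nabla A_0=0,\qquad\text{where }B=\operatorname{curl}A.\tag{16}$$

No gauge is fixed. Conserved vectors may depend on $u$, $p$, $A$, $A_0$ and any finite number of their derivatives. Every conserved vector of (1) is in particular a conserved vector of (16).

We use Vinogradov's two-line theorem in the following form [5, Chapter 5], [10]. Let $E=0$ be a regular system with linearization $\ell$. Suppose that $G\circ\ell=0$ on solutions implies $G=0$ for every total differential operator $G$. Then, locally, each conservation law has a representative with $D_tT+\operatorname{div}X=\Lambda\cdot E$. On solutions, the *characteristic* $\Lambda$ satisfies $\ell^\dagger\Lambda=0$, and it vanishes if and only if the conservation law is trivial.

Both (2) and (16) satisfy these hypotheses. Indeed, the recursion of Section 3 solves these systems and their linearizations with arbitrary formal right-hand sides. In particular, all total derivatives of the components of $E$ are independent and can be included among the jet coordinates.

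**Theorem 4.** *The local conservation laws of (16) and of (2) are spanned by those with the following conserved vectors.*

1. *For both systems, energy, momenta and volume:*

$$T=\tfrac c2(|u|^2+|B|^2)+Z\cdot u+\int Z\cdot\alpha_t\,dt,$$
$$X=(cP+Z\cdot u-\theta)u+c\big(|B|^2u-(u\cdot B)B\big)+pZ-(Z\cdot B)B.$$

   *Here $c$ is constant, $Z$ is a Killing field for each $t$, and $Z_t^\flat+\iota_Z\Omega-c\,\alpha_t=d\theta$.*

2. *For (16), cross helicity and magnetic helicity:*

$$T=(u+\alpha)\cdot B,\qquad X=Tu+\big(P-u\cdot(u+\alpha)\big)B,$$
$$T=A\cdot B,\qquad X=Tu+(A_0-u\cdot A)B.$$

3. *For (2), enstrophies: $T=F(f)$, $X=F(f)u$, where $F$ is arbitrary.*

*Proof.* Write $\Lambda=(\lambda,\mu,s)$, where the components multiply the three equations of (16) in the order listed. For (2), omit $s$. Direct differentiation shows that the listed vectors are conserved, and gives the following components of their characteristics.

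| Conservation law | Characteristic |
|---|---|
| Case 1 | $\lambda=cu+Z$ |
| Case 1 with $c=0$, $Z=0$, $\theta=\theta(t)$ | $\Lambda=(0,-\theta,0)$ |
| Cross helicity | $\lambda=B$ |
| Magnetic helicity | $\lambda=0$, $s=2B$ |
| Enstrophy | $\lambda=F''(f)\nabla^\perp f$ |

Let $\Lambda$ be an arbitrary characteristic, and put $\Sigma=\iota_s(dx^1\wedge dx^2\wedge dx^3)$. Integration by parts turns $\ell^\dagger\Lambda=0$ into

$$(\mathcal D\lambda)^\flat+\iota_\lambda\omega-\iota_B\Sigma+d\mu=0,\qquad\mathcal D\Sigma=L_\lambda J+d[B,\lambda]^\flat,\qquad\operatorname{div}\lambda=\operatorname{div}s=0.\tag{17}$$

We first show that $\Lambda$ is gauge invariant. The coefficients of (17) are unchanged by $(\delta A,\delta A_0)=(\nabla\epsilon,-\epsilon_t)$, where $\epsilon(t,x)$ is arbitrary. The variation of $\Lambda$ has the form $G\epsilon$ with $\ell^\dagger\circ G=0$. Then $G^\dagger\circ\ell=0$, so $G=0$. By the Poincaré lemma, two formal solutions of (16) with the same $(u,B,p)$ differ by a gauge transformation. Hence the components of $\Lambda$ are differential functions in the sense of Section 3.

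Next we pass from $\Lambda$ to a symmetry, as in the Hamiltonian formalism [13, 14]. Put

$$v=\mathcal D\lambda,\qquad b=-L_\lambda B.$$

These fields are divergence-free, and $\mathcal Db+L_vB=0$ by (5). Apply $\mathcal D$ to the first equation in (17), and use

$$\iota_\lambda d\Phi=-\iota_bJ+\iota_BL_\lambda J-d\,\iota_\lambda\Phi,\qquad\mathcal D(\iota_B\Sigma)=\iota_BL_\lambda J+\iota_Bdb^\flat.$$

The result is the first equation in (8) with $q=B\cdot b+\mathcal D\mu-\iota_\lambda\Phi$. So $(v,b,q)$ is a generalized symmetry, and by Theorem 2 it has the form (15).

It follows that $Y=\lambda-cu-Z$ is a Lagrangian invariant. By Theorem 3, $Y$ is the $\lambda$-component for a multiple of cross helicity, respectively for an enstrophy. After subtracting this conservation law we have $\lambda=cu+Z$. The equation $\operatorname{div}\lambda=0$ gives $\beta=0$.

We claim that $c_t=0$. For (16), this follows by comparing $b=-L_\lambda B$ with (15). For (2), equations (11) and (17) give $\kappa\omega+d\gamma=0$, so $c_t=\kappa=0$.

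Condition (10) now shows that $(c,Z,\theta)$ defines a conservation law from Case 1. After subtracting it we have $\lambda=0$. Then (17) gives $\mathcal Ds=0$, so $s$ is a constant multiple of $B$ by Theorem 3. Subtracting a multiple of magnetic helicity makes $s=0$.

Finally $d\mu=0$, so $\mu=\mu(t)$ by Lemma 6(a). This characteristic belongs to Case 1. After it is subtracted, the characteristic vanishes and the conservation law is trivial. ∎

**Corollary 2.** *For $\alpha=0$, Case 1 consists of energy, angular momentum, generalized momentum with $Z=\chi(t)$, and volume with $\theta=\theta(t)$. In particular, Olver's conjecture holds for the two-dimensional Euler equations in the velocity–pressure variables.*

*Proof.* The form $Z_t^\flat$ is closed if and only if the rotational part of $Z$ does not depend on $t$. ∎

**Example.** On the beta-plane, $\alpha_t=0$ and $\Omega=(f_0+f_1x^2)\,dx^1\wedge dx^2$ with $f_1\ne0$. For $Z=\chi(t)+\varrho(t)(-x^2,x^1)$, the condition in Case 1 reads

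$$2\varrho_t+f_1(\chi^2+\varrho x^1)=0.$$

Hence $\varrho=\chi^2=0$. The conservation laws of (2) are then those of energy, generalized zonal momentum, volume and potential enstrophies. So the additional approximate invariant of Rossby waves [3] has no exact local counterpart in this model.

## 7. Conclusion

We have described all generalized symmetries and all scalar and vector Lagrangian invariants of systems (1) and (2). We have also described all local conservation laws of three-dimensional ideal MHD and of the planar Euler equations. In both classes, what remains of the classification is the single linear condition (10) on the arbitrary element. The decisive step was to treat the harmonic part of the velocity as a further arbitrary element and to gauge with the corresponding equivalence transformations.

Several questions are not covered. We have not classified conservation laws of (1) for $n\ne3$. For $n=2$ this requires the magnetic flux function as an additional variable. We have not considered symmetries depending on the electromagnetic potentials, or quantities involving Clebsch variables. Stratified and Hall fluids also have a free harmonic pressure, and are natural next cases for the method.
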